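\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\half}{\tfrac12}
\newcommand{\cG}{\mathcal G}

\title{The Ramsey number of mixed-parity cycles in many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $R_k(C_n)$ be the $k$-colour Ramsey number of the cycle $C_n$, with $n$ even. Joining two copies of an extremal colouring by a new colour shows that forbidding an odd cycle in one further colour essentially doubles this number, at least. Ferguson proposed this construction as the starting point for cycles of mixed parity in four or more colours. We prove that it is asymptotically optimal for every sufficiently large fixed $k$: if $m\le (k-2)n$ is odd and $m,n\to\infty$, then
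$$R(\underbrace{C_n,\dots,C_n}_{k},C_m)=2R_k(C_n)+o(n).$$
Each additional long odd cycle of length $o(n)$ contributes another factor of two. The proof uses neither the asymptotic value of $R_k(C_n)$ nor a description of its extremal colourings.
\end{abstract}

Given graphs $G_1,\dots,G_r$, write $R(G_1,\dots,G_r)$ for the least $N$ such that any colouring of the edges of $K_N$ with colours $1,\dots,r$ contains, for some $i$, a copy of $G_i$ in colour $i$. When all $r$ graphs equal $G$, we write $R_r(G)$. Our concern is with long cycles.

For three colours, the behaviour is well understood. \L uczak~\cite{Lucz} found the asymptotic value for three odd cycles of equal length, and Kohayakawa, Simonovits and Skokan~\cite{KSS} the exact value. The corresponding results for even cycles are due to Figaj and \L uczak~\cite{FL1} and to Benevides and Skokan~\cite{BS}. The mixed-parity cases were solved asymptotically by Figaj and \L uczak~\cite{FL2} and exactly by Ferguson~\cite{F12,F3}.

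For an arbitrary fixed number $k$ of colours, Jenssen and Skokan~\cite{JS} proved that
$$R_k(C_n)=2^{k-1}(n-1)+1$$
for all large odd $n$, as Bondy and Erd\H os~\cite{BE} had predicted. Even cycles have proved harder. For $k\ge4$ and $n$ even, one has
\begin{equation}\label{known}
(k-1+o(1))n\le R_k(C_n)\le (k-\half+o(1))n .
\end{equation}
The lower bound is that of Sun, Yang, Xu and Li~\cite{SYXL}. The upper bound is that of Knierim and Su~\cite{KS}, following work of \L uczak, Simonovits and Skokan~\cite{LSS}, S\'ark\"ozy~\cite{Sar} and Davies, Jenssen and Roberts~\cite{DJR}.

At the end of~\cite{F3}, Ferguson turns to mixed parity in four or more colours. He suggests `doubling-up', in which an extremal colouring for the even cycles is duplicated once for each odd cycle. He also points out that the decomposition and connectivity arguments used for three colours do not readily extend. A further obstacle is the gap in (\ref{known}): the usual stability method needs the extremal colourings in advance.

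Here we compare the two Ramsey numbers directly, without evaluating either.

\begin{thA}
There is an absolute constant $k_0$ with the following property. For all $k\ge k_0$, $b\ge1$ and $\varepsilon>0$, there are $\delta>0$ and $n_0$ such that, if $n\ge n_0$ is even, $m_1,\dots,m_b\ge n_0$ are odd, $m_1\le(k-2)n$ and $m_2,\dots,m_b\le\delta n$, then
$$2^b\big(R_k(C_n)-1\big)<R(\underbrace{C_n,\dots,C_n}_{k},C_{m_1},\dots,C_{m_b})\le 2^b\big(R_k(C_n)-1\big)+\varepsilon n .$$
\end{thA}

The substance of the theorem is the case $b=1$. Its closest predecessor is the three-colour formula $R(C_n,C_n,C_m)=3n+o(n)=2R_2(C_n)+o(n)$, for odd $m\le 2n$ of order $n$, which is contained in~\cite{FL2,F12}. Theorem~A does not settle the whole mixed-parity problem, since $k$ must be large and only one of the odd cycles may be longer than $\delta n$. We return to this in Section~\ref{s:conc}.

\section{Lower bounds}\label{s:low}

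Start with a $k$-colouring of the complete graph on $R_k(C_n)-1$ vertices which has no monochromatic $C_n$. Take $2^b$ disjoint copies of it, indexed by $\{0,1\}^b$. Give colour $k+j$ to the edges between two copies whose indices first differ in position $j$. Each new colour forms a bipartite graph, and so contains no odd cycle. This proves the first inequality of Theorem~A.

Some upper bound on $m_1$ is needed. Take a set $Y$ of $m-1$ vertices and sets $S_1,\dots,S_k$ of $\half n-1$ vertices each. Colour the edges inside $Y$ with colour $k+1$, and colour every other edge with the least $i$ such that it meets $S_i$. Every edge of colour $i\le k$ meets $S_i$, so
$$R(C_n,\dots,C_n,C_m)\ge m+\half kn-k .$$
By (\ref{known}), doubling-up is therefore not optimal once $m\ge\tfrac32kn$. Thus the range of $m_1$ in Theorem~A is within a factor of about $\tfrac32$ of the best possible.

\section{Key steps in the proof}

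Consider the case $b=1$. The Regularity Lemma and \L uczak's connected-matching method turn a colouring without the forbidden cycles into a bounded weighted structure, which we call a \emph{mixed template}. Its vertex set has three parts $A$, $B$ and $W$. The last colour runs between $A$ and $B$, and also forms non-bipartite components inside $W$.

If $W$ is empty, then $A$ and $B$ each use only the first $k$ colours, and we are done. Counting edges shows that $W$ represents fewer than $3n$ vertices. However, counting cannot show that $W$ is negligible, because it determines $R_k(C_n)$ only to within a multiple of $n$.

Instead, we share out the vertices of $W$ between $A$ and $B$, and recolour the edges inside each share with a single colour $i\le k$. A component of colour $i$ cannot have a near-critical matching on both sides. So we send its vertices in $W$ to the side where it has room to spare. Recolouring merges the components sent to each side, and succeeds if they are small enough in total.

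We show that, if this fails for colour $i$, then colour $i$ covers noticeably fewer pairs than it might. An independent loss is present in every nearly extremal colouring with many colours. Together, these losses are too large for the recolouring to fail in all $k$ colours.

Section~\ref{s:reg} recalls what we need about regularity. Templates are defined in Section~\ref{s:def}, and our result about them, Theorem~B, is stated in Section~\ref{s:temp}. The independent loss is established in Section~\ref{s:tools}. Theorems~B and~A are then proved in Sections~\ref{s:pB} and~\ref{s:pA}.

\section{Cycles, matchings and regularity}\label{s:reg}

A pair $(X,Y)$ of disjoint vertex sets is \emph{$\xi$-regular} if the density of $(X',Y')$ is within $\xi$ of that of $(X,Y)$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\xi|X|$ and $|Y'|\ge\xi|Y|$. We use the multicolour form of Szemer\'edi's Regularity Lemma (see~\cite{KomSim}).

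\begin{theorem}\label{reg}
For all $\xi>0$ and $r,t_0\ge1$, there is $t_1$ such that the vertices of any $r$-coloured $K_N$ with $N\ge t_1$ can be partitioned into $V_0,V_1,\dots,V_t$, where $t_0\le t\le t_1$, $|V_0|\le\xi N$, the \emph{clusters} $V_1,\dots,V_t$ have equal size, and all but at most $\xi t^2$ pairs of clusters are $\xi$-regular in every colour.
\end{theorem}

We also use the following standard property of regular pairs (see~\cite{Lucz,BS}).

\begin{lemma}\label{path}
For all $d,\eta\in(0,1)$, there are $\xi>0$ and $s_0$ such that the following holds. Let $(X,Y)$ be $\xi$-regular of density at least $d$, with $|X|=|Y|=s\ge s_0$. If $x\in X$ and $y\in Y$ each have at least $ds/2$ neighbours on the other side, then they are joined by a path of every odd length from $3$ to $2(1-\eta)s$.
\end{lemma}

The next lemma is the connected-matching argument of~\cite{Lucz,FL1,FL2}, written in terms of vertex covers.

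\begin{lemma}\label{blow}
For all $d,\eta\in(0,\half)$, there is $\xi>0$ such that, for every $t$, there is $L$ with the following property. Let $\cG$ be a connected graph whose vertices are between $2$ and $t$ disjoint clusters of a graph $G$, all of size $s\ge L$, and whose edges are $\xi$-regular pairs of density at least $d$. Then there is a labelling $y:V(\cG)\to\{0,1,2\}$ such that
\begin{itemize}
\item[(i)] $y(u)+y(v)\ge2$ for every edge $uv$ of $\cG$;
\item[(ii)] $G$ has a cycle of every even length between $L$ and $(1-\eta)s\sum_vy(v)$;
\item[(iii)] if $\cG$ is not bipartite, then $G$ also has a cycle of every odd length in that range.
\end{itemize}
\end{lemma}

\begin{proof}
In each cluster $v$, take disjoint subsets $v',v''$ of size $\lfloor s/2\rfloor$. Let $\mathcal H$ be the graph on these halves in which halves of adjacent clusters are adjacent. It is connected, and it is non-bipartite if $\cG$ is. Its edges are $3\xi$-regular pairs of density at least $d-\xi$.

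Apply K\H onig's theorem to the bipartite subgraph of $\mathcal H$ formed by the edges $u'v''$. This gives a matching $M$ and a vertex cover of the same size. Let $y(v)$ be the number of halves of $v$ in the cover. Both $u'v''$ and $v'u''$ are covered when $uv$ is an edge, so (i) holds. Also, $\sum_vy(v)=|M|$.

Choose a closed walk in $\mathcal H$ of the desired parity which traverses every edge of $M$, and whose length is at least three and bounded in terms of $t$. By regularity, this walk can be realised as a cycle of $G$. In doing so, we may avoid the few vertices of each matched half which are adjacent to less than a $2d/3$ proportion of its partner. For each edge of $M$, replace one corresponding edge of the cycle by a path given by Lemma~\ref{path}, avoiding the boundedly many other vertices of the cycle. For $\xi$ small and $s$ large, each of these paths can have any odd length from $3$ to $(1-\half\eta)s$. This gives (ii) and (iii).
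\end{proof}

\section{Definitions and notation}\label{s:def}

From here until the end of Section~\ref{s:pB}, vertices carry positive weights, and $|S|$ denotes the total weight of a set $S$. A \emph{pair} is an ordered pair $(u,v)$, possibly with $u=v$. Its weight is the product of the weights of $u$ and $v$. All sums over vertices or pairs are weighted accordingly.

A \emph{colour} on a finite weighted set $V$ consists of a partition of $V$ into \emph{classes} and a labelling $y:V\to\{0,1,2\}$. The \emph{load} $y(S)$ of a set $S$ is the weighted sum of its labels. A vertex labelled $2$ is a \emph{centre} of its class. The colour \emph{covers} $(u,v)$ if $u$ and $v$ lie in the same class and $y(u)+y(v)\ge2$.

If $S$ and $T$ are subsets of one class, then the covered pairs in $S\times T$ have weight at most
\begin{equation}\label{count}
\sum_{(u,v)\in S\times T}\frac{y(u)+y(v)}2=\frac{|S|\,y(T)+|T|\,y(S)}2 .
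\end{equation}
In particular, a colour on $V$ whose classes have load at most $\lambda$ covers pairs of total weight at most $\lambda|V|$.

\begin{definition}
A \emph{$k$-template} is a finite weighted set with $k$ colours such that every class has load at most $1$ and every pair is covered by some colour. We write $f(k)$ for the supremum of the weights of $k$-templates.
\end{definition}

\begin{lemma}\label{f}
For $k\ge2$, we have $k-1\le f(k)\le k$ and $\liminf_{n\to\infty}R_k(C_n)/n\ge f(k)$.
\end{lemma}

\begin{proof}
A $k$-template $V$ satisfies $|V|^2\le k|V|$, so $f(k)\le k$.

For the lower bound, we use the construction of~\cite{SYXL}. Take vertices $u_i,v_i$ of weight $\half$, for $1\le i<k$. In colour $i<k$, label $u_i$ and $v_i$ by $2$ and all other vertices by $0$. Its two classes are $\{u_j:j\ge i\}\cup\{v_j:j<i\}$ and the complement of this set. In colour $k$, label every vertex by $1$ and take the sets $\{u_i,v_i\}$ as classes. Every load is $1$ and every pair is covered.

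Finally, given a $k$-template, replace each vertex of weight $\omega$ by $\lfloor\omega(n-1)\rfloor$ vertices, and give each edge a colour which covers it. A monochromatic cycle lies inside one class. Summing $y(u)+y(v)\ge2$ over its edges shows that its length is at most the sum of its labels, which is at most $n-1$.
\end{proof}

\section{The template result}\label{s:temp}

\begin{definition}
A \emph{mixed $k$-template} is a finite weighted set, partitioned as $A\cup B\cup W$, together with
\begin{itemize}
\item[(i)] colours $1,\dots,k$ on $A\cup B\cup W$, all of whose classes have load at most $1$; and
\item[(ii)] one further colour on $W$, all of whose classes have load at most $k-2$,
\end{itemize}
such that every pair outside $(A\times B)\cup(B\times A)$ is covered by one of these $k+1$ colours.
\end{definition}

Two disjoint $k$-templates form a mixed $k$-template with $W$ empty. Our main technical result is that nothing is gained by using $W$.

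\begin{thB}
For all sufficiently large $k$, every mixed $k$-template has weight at most $2f(k)$.
\end{thB}

\section{Tools}\label{s:tools}

The following lemma shows that the count (\ref{count}) is always wasteful. It is related to the upper bounds of~\cite{DJR,KS}, and the idea of measuring the overlap of all the colours with one fixed colour comes from~\cite{DJR}. We need a version which retains the actual loads of the classes, so that this waste can be added to a loss of another kind.

\begin{lemma}\label{waste}
If $k$ is sufficiently large and $U$ is a $k$-template with $|U|\ge k-4$, then
$$\sum_{i=1}^k\sum_C|C|\,y_i(C)\ge|U|^2+0.43k,$$
where $C$ runs over the classes of colour $i$, and $y_i$ is its labelling.
\end{lemma}

\begin{proof}
Let $E$ be the left-hand side minus $|U|^2$. Set $h_i(u,v)=\half(y_i(u)+y_i(v))$ if $u$ and $v$ share a class of colour $i$, and $h_i(u,v)=0$ otherwise. Let $c_i(u,v)$ be $1$ if colour $i$ covers $(u,v)$, and $0$ otherwise. Then $E=E_1+E_2$, where
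$$E_1=\sum_{(u,v)}\sum_i\big(h_i(u,v)-c_i(u,v)\big),\qquad E_2=\sum_{(u,v)}\Big(\sum_ic_i(u,v)-1\Big).$$
Every term in $E_1$ and $E_2$ is non-negative. Moreover,
\begin{equation}\label{ED}
E+\sum_i\sum_C|C|\big(1-y_i(C)\big)=|U|(k-|U|)\le4k .
\end{equation}
Put $\gamma=1/1000$. Call a class \emph{full} if its load is at least $1-\gamma$, and \emph{light} otherwise. By (\ref{ED}), the weights of the light classes of all colours sum to at most $4k/\gamma$.

Suppose that $u$ is a centre of a class $C$ of colour $i$. Then $h_i(u,v)-c_i(u,v)=\half y_i(v)$ for every $v\in C$, and these values sum to $\half y_i(C)$. So, if $s_i$ is the weight of the centres of the full classes of colour $i$, then $E_1\ge\half(1-\gamma)\sum_is_i$. In particular, $\sum_is_i\le9k$. Let $U_0$ be the set of vertices which are not a centre of any full class, and write $|U_0|=\zeta k$. Then
\begin{equation}\label{E1}
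E_1\ge\half(1-\gamma)\big((1-\zeta)k-4\big).
\end{equation}

Next, we show that the vertices of $U_0$ are seldom labelled $0$. For $u\in U_0$, let $z(u)$ be the number of colours in which $u$ has label $0$. Let $g(u)$ be the sum of the weights of the classes of which $u$ is a centre; these classes are all light. A colour joins $u$ to vertices of total weight at most $\half$ if $u$ has label $0$, and at most $1$ if $u$ has label $1$. As every pair is covered,
$$k-4\le k-\half z(u)+g(u).$$
The centres of any class have weight at most $\half$, so $\sum_{u\in U_0}g(u)\le2k/\gamma$. It follows that $\sum_{u\in U_0}z(u)\le8k+4k/\gamma$.

For $1\le i\le k$, let $U_i$ consist of the vertices of $U_0$ which, in colour $i$, lie in a full class and have a positive label. The above estimates give
$$\sum_i\big(|U_0\setminus U_i|+s_i\big)\le17k+8k/\gamma=O(k).$$
Hence all but $O(\sqrt k)$ colours satisfy $|U_0\setminus U_i|+s_i\le\sqrt k$. Call these colours \emph{typical}. The full classes of a typical colour have total load at most $|U|+s_i\le k+\sqrt k$. There are therefore at most $(k+\sqrt k)/(1-\gamma)$ of them.

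Fix a typical colour $j$, and let $i\ne j$ be another. The full classes of these two colours cut $U_i\cap U_j$ into at most $(k+\sqrt k)^2/(1-\gamma)^2$ cells. Both colours cover every pair within a cell. Since $|U_i\cap U_j|\ge\zeta k-2\sqrt k$, the Cauchy--Schwarz inequality gives
$$\sum_{(u,v)}c_i(u,v)c_j(u,v)\ge(1-\gamma)^2\zeta^2-O(k^{-1/2}).$$
At every pair, $\sum_ic_i-1\ge\sum_{i\ne j}c_ic_j$. Thus $E_2\ge(1-\gamma)^2\zeta^2k-O(\sqrt k)$. Adding (\ref{E1}), we obtain
$$E\ge(1-\gamma)^2\Big(\frac{1-\zeta}2+\zeta^2\Big)k-O(\sqrt k)\ge\frac7{16}(1-\gamma)^2k-O(\sqrt k).$$
The implied constants are absolute, so this exceeds $0.43k$ for large $k$.
\end{proof}

\section{Proof of the template result}\label{s:pB}

Let $k$ be large and suppose, for a contradiction, that $A\cup B\cup W$ is a mixed $k$-template of weight $N>2f(k)$. Write $\alpha=|A|$, $\beta=|B|$ and $w=|W|$. By Lemma~\ref{f}, we have $N>2k-2$, and hence
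\begin{equation}\label{room}
kN-\half N^2<2k-2 .
\end{equation}

\begin{claim}\label{small}
We have $w<3$ and $\alpha,\beta\ge k-4$.
\end{claim}

\begin{proof}
The pairs which must be covered have weight $N^2-2\alpha\beta\ge\half N^2+Nw-\half w^2$. The colours cover weight at most $kN+(k-2)w$. So, by (\ref{room}),
$$w\big(N-k+2-\half w\big)<2k-2 .$$
The left-hand side is concave in $w$. It exceeds $3(k-\tfrac32)$ at $w=3$ and exceeds $N$ at $w=N$. Therefore $w<3$.

The restrictions of colours $1,\dots,k$ make each of $A$ and $B$ a $k$-template, so $\alpha,\beta\le f(k)$. Hence $\alpha=N-\beta-w>f(k)-3\ge k-4$, and likewise for $\beta$.
\end{proof}

Let $C$ be a class of one of the colours $1,\dots,k$, with labelling $y$. We associate with it the quantities
$$p=|C\cap A|,\qquad q=|C\cap B|,\qquad r=|C\cap W|,$$
$$x=\min\{p,\,y(C\cap A)\},\qquad z=\min\{q,\,y(C\cap B)\},\qquad\rho=y(C\cap W).$$
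They satisfy
\begin{equation}\label{basic}
x+z+\rho\le1\qquad\text{and}\qquad\rho\le2r .
\end{equation}
Define the \emph{defect} of $C$ to be
$$\Delta(C)=p(1-x-\rho)+q(1-z-\rho)+r\rho+2r .$$
By (\ref{basic}), each of its four terms is non-negative.

\begin{claim}\label{good}
There is a colour $i\le k$ whose classes have total defect less than $\tfrac76$.
\end{claim}

\begin{proof}
In this proof, $\sum$ denotes a sum over all classes of all the colours $1,\dots,k$.

Restrict these colours to $A$. Whenever $p<y(C\cap A)$, relabel all of $C\cap A$ by $1$. The result is a $k$-template in which $C\cap A$ has load $x$. We do the same on $B$. By Claim~\ref{small} and Lemma~\ref{waste},
$$\sum(px+qz)\ge\alpha^2+\beta^2+0.86k .$$
Every pair between $W$ and $A\cup B$ is covered by one of the colours $1,\dots,k$. Since $y(C\setminus W)\le1-\rho$, the bound (\ref{count}) gives
$$\sum\big((p+q)\rho+r(1-\rho)\big)\ge2w(\alpha+\beta).$$
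Now,
$$\Delta(C)=|C|+2r-(px+qz)-\big((p+q)\rho+r(1-\rho)\big).$$
Using $\alpha+\beta=N-w$ and $\alpha^2+\beta^2\ge\half(N-w)^2$, we deduce that
\begin{align*}
\sum\Delta(C)&\le kN+2kw-\half(N-w)^2-2w(N-w)-0.86k\\
&=\big(kN-\half N^2\big)+w(2k-N)+\tfrac32w^2-0.86k .
\end{align*}
By (\ref{room}) and Claim~\ref{small}, this is at most $1.14k+18$, which is less than $\tfrac76k$ for large $k$.
\end{proof}

From now on, we consider only the classes of this colour $i$ which meet $W$. For such a class $C$, put
$$x'=\min\{p,\,x+\half\rho\},\qquad z'=\min\{q,\,z+\half\rho\},\qquad t=\min\{x',z'\}.$$
By (\ref{basic}), we have $x'+z'\le1$, and so $t\le\half$. We call $r+x'$ the \emph{cost of sending $C$ to $A$}, and $r+z'$ the \emph{cost of sending $C$ to $B$}. The next claim explains the name.

\begin{claim}\label{cost}
The set $C\cap(A\cup W)$ can be relabelled, with load at most $r+x'$, so that all labels on $C\cap W$ are positive and every pair in this set which was covered by colour $i$ is still covered. The same holds for $C\cap(B\cup W)$, with load at most $r+z'$.
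\end{claim}

\begin{proof}
If $x'=p$, label every vertex by $1$. Otherwise $x+\half\rho<p$, so $x=y(C\cap A)$. In this case, change the labels $0$ on $C\cap W$ to $1$ and leave the rest alone. The centres in $C\cap W$ have weight at most $\half\rho$, so the new load is at most $x+r+\half\rho=r+x'$. The argument for $B$ is the same.
\end{proof}

The smaller of the two costs of $C$ is $t+r$. We now compare it with the defect.

\begin{claim}\label{defect}
We have $\Delta(C)\ge t+r$. If, in addition, $t-r\le\tfrac16$, then $\Delta(C)\ge\tfrac76(t+r)$.
\end{claim}

\begin{proof}
We have $p,q\ge t$ and $(1-x-\rho)+(1-z-\rho)\ge1-\rho$. Together with $\rho\le2r$, this gives
\begin{equation}\label{first}
\Delta(C)\ge t+2r-\rho(t-r)\ge t+r+r\big(1-2\max\{t-r,0\}\big).
\end{equation}
As $t\le\half$, the first assertion follows.

Now let $t-r\le\tfrac16$. If $r\ge\tfrac13t$, then (\ref{first}) gives $\Delta(C)\ge t+r+\tfrac23r\ge\tfrac76(t+r)$.

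Suppose instead that $r<\tfrac13t$. Then $t<\tfrac14$, and $\theta=1-t-2r$ is positive. By symmetry, we may assume that $t=x'$, so that $t-r\le x\le t$. Hence $p(1-x-\rho)\ge t\theta$. We claim that
$$q(1-z-\rho)\ge(t-r)\theta .$$
If $z\le t$, this follows from $q\ge t$. If $z>t$, then $z$ lies in the interval $[t,\,1-\rho-x]$, and $q\ge z$. The concave function $z\mapsto z(1-z-\rho)$ takes the values $t(1-t-\rho)$ and $(1-\rho-x)x$ at the ends of this interval, and both are at least $(t-r)\theta$. This proves the inequality. Consequently,
$$\Delta(C)\ge(2t-r)\theta+2r=2t(1-t)+r(1-3t+2r)\ge\tfrac32t+\tfrac14r .$$
Since $r<\tfrac13t$, this is at least $\tfrac76(t+r)$.
\end{proof}

\begin{claim}\label{assign}
Each class can be sent to $A$ or to $B$ in such a way that the total cost on each side is at most $1$.
\end{claim}

\begin{proof}
First send each class to its cheaper side, and let $S_A$ and $S_B$ be the total costs. By Claims~\ref{good} and~\ref{defect}, $S_A+S_B<\tfrac76$. We are done unless one total exceeds $1$. By symmetry, assume that $S_A>1$, so that $S_B<\tfrac16$.

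If every class sent to $A$ had $t-r\le\tfrac16$, then the total defect would be at least $\tfrac76S_A$ by Claim~\ref{defect}, contrary to the choice of $i$. So some class sent to $A$ has $t-r>\tfrac16$, where $t=x'$. Its cost at $A$ is greater than $\tfrac16$, while its cost at $B$ is
$$r+z'\le r+1-t<\tfrac56 .$$
After we move this one class to $B$, both totals are less than $1$.
\end{proof}

Take an assignment as in Claim~\ref{assign}. It partitions $W$ into $W_A\cup W_B$, according to the side to which the class of each vertex is sent.

Restrict colours $1,\dots,k$ to $A\cup W_A$. In colour $i$, relabel the classes sent to $A$ as in Claim~\ref{cost}, and unite them into one class. This class has load at most $1$, and it covers every pair in $W_A$. Every other pair in $A\cup W_A$ has a vertex in $A$. Such a pair was covered by one of the colours $1,\dots,k$ before, and it still is. Thus $A\cup W_A$ is a $k$-template.

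In the same way, $B\cup W_B$ is a $k$-template. Hence $N\le2f(k)$. This contradiction proves Theorem~B.\qed

\section{Proof of the main result}\label{s:pA}

Let $k$ be large enough for Theorem~B. We may assume that $\varepsilon<1$. Put
$$X=2^bf(k)+\half\varepsilon\qquad\text{and}\qquad N=\lceil Xn\rceil .$$
By Lemma~\ref{f}, $N\le2^b(R_k(C_n)-1)+\varepsilon n$ for large $n$. It is therefore enough to derive a contradiction from a $(k+b)$-colouring of $K_N$ which has no $C_n$ in colours $1,\dots,k$ and no $C_{m_j}$ in colour $k+j$ for any $j$.

Let $d=1/(k+b)$. Choose $\eta$ small in terms of $k$, $b$ and $\varepsilon$, then $\xi$ much smaller, and then $t_0$ large. Apply Theorem~\ref{reg} to obtain $t\le t_1$ clusters of size $s$. We take $\delta$ small enough that $\delta n\le s$. We take $n_0$ large enough that $s$ and all the cycle lengths exceed the constant $L$ which Lemma~\ref{blow} provides for $t_1$.

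Form the reduced graph on the clusters by giving each pair which is regular in all colours a colour in which it has density at least $d$. Give each cluster the weight $(1-\eta)s/n$. The total weight lies between $(1-\eta)(1-\xi)X$ and $X+1$. Label each monochromatic component of the reduced graph using Lemma~\ref{blow}, giving label $0$ to an isolated cluster. Since the forbidden cycles are absent,
\begin{itemize}
\item[(i)] every component of a colour $i\le k$ has load less than $1$;
\item[(ii)] every non-bipartite component of colour $k+1$ has load less than $m_1/n\le k-2$;
\item[(iii)] colour $k+j$ is bipartite for each $j\ge2$, because $m_j\le s\le2(1-\eta)s$.
\end{itemize}
Let $W$ be the union of the non-bipartite components of colour $k+1$, and let $A\cup B$ be a bipartition of the other components of that colour. Fix also a bipartition of each colour in (iii).

It remains to remove the irregular pairs. Following Letzter~\cite{Let}, we do this by sorting the clusters into boundedly many types. Regard the components in (i) and (ii) as classes. As long as two classes of one colour have total load at most $1$, unite them. At the end, each colour has at most one class of load at most $\half$, and so has at most $4X+5$ classes.

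The \emph{type} of a cluster records its classes and labels, which of $A$, $B$ and $W$ contains it, and its sides in the bipartitions from (iii). The number $T$ of types is bounded in terms of $k$ and $b$ alone. Discard every type with fewer than $3\xi^{1/2}t$ clusters. This removes weight at most $3T\xi^{1/2}(X+1)$. By the choice of $\eta$ and $\xi$, the remaining weight exceeds $2^bf(k)$.

Any two remaining types, equal or not, span more than $\xi t^2$ pairs of distinct clusters, since $t_0$ is large. So they span an edge of the reduced graph.

The bipartitions from (iii) divide the remaining types into $2^{b-1}$ groups, and one group has weight greater than $2f(k)$. Treat each type in this group as a single vertex, weighted by the total weight of its clusters. An edge between two of these types has one of the colours $1,\dots,k+1$. If its colour is at most $k$, then that colour covers the pair of types. If its colour is $k+1$, then either it runs between $A$ and $B$, or both types lie in $W$ and colour $k+1$ covers the pair.

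The group is therefore a mixed $k$-template of weight greater than $2f(k)$, contradicting Theorem~B. Together with Section~\ref{s:low}, this proves Theorem~A.\qed

\section{Conclusions}\label{s:conc}

For large $k$, Theorem~A reduces the problem of $k$ even cycles of length $n$ and one long odd cycle of length $m\le(k-2)n$ to the problem of the even cycles alone. With (\ref{known}), it gives
$$(2k-2+o(1))n\le R(C_n,\dots,C_n,C_m)\le(2k-1+o(1))n,$$
and any sharper estimate for $R_k(C_n)$ carries over with no further loss.

We used the size of $k$ in Lemma~\ref{waste} and to absorb the constant term in Claim~\ref{good}. We expect the formula $R(C_n,\dots,C_n,C_{n+1})=2R_k(C_n)+o(n)$ to hold for every $k$, but have not proved it for $3\le k<k_0$.

The restriction to one odd cycle of linear length seems more serious. With $b$ such cycles, the sides $A$ and $B$ are replaced by the $2^b$ corners of a cube, and a vertex lying in non-bipartite components of several colours is shared by a whole subcube. Claim~\ref{good} supplies a colour suitable for one pair of corners, but we do not know how to make compatible choices across a subcube. Whether doubling-up remains asymptotically optimal in that setting, or when the even cycles have different lengths, is left open here.

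\begin{thebibliography}{99}

\bibitem{BS} F.~S. Benevides and J.~Skokan. The 3-colored Ramsey number of even cycles. \emph{J. Combin. Theory Ser. B}, 99:690--708, 2009.

\bibitem{BE} J.~A. Bondy and P.~Erd\H os. Ramsey numbers for cycles in graphs. \emph{J. Combin. Theory Ser. B}, 14:46--54, 1973.

\bibitem{DJR} E.~Davies, M.~Jenssen and B.~Roberts. Multicolour Ramsey numbers of paths and even cycles. \emph{European J. Combin.}, 63:124--133, 2017.

\bibitem{F12} D.~G. Ferguson. The Ramsey number of mixed-parity cycles I and II. Preprints, 2015.

\bibitem{F3} D.~G. Ferguson. The Ramsey number of mixed-parity cycles III. arXiv:1508.07176, 2015.

\bibitem{FL1} A.~Figaj and T.~\L uczak. The Ramsey number for a triple of long even cycles. \emph{J. Combin. Theory Ser. B}, 97:584--596, 2007.

\bibitem{FL2} A.~Figaj and T.~\L uczak. The Ramsey number for a triple of large cycles. arXiv:0709.0048, 2007.

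\bibitem{JS} M.~Jenssen and J.~Skokan. Exact Ramsey numbers of odd cycles via nonlinear optimisation. \emph{Adv. Math.}, 376:107444, 2021.

\bibitem{KS} C.~Knierim and P.~Su. Improved bounds on the multicolor Ramsey numbers of paths and even cycles. \emph{Electron. J. Combin.}, 26(1), 2019. arXiv:1801.04128.

\bibitem{KSS} Y.~Kohayakawa, M.~Simonovits and J.~Skokan. The 3-colored Ramsey number of odd cycles. \emph{Electron. Notes Discrete Math.}, 19:397--402, 2005.

\bibitem{KomSim} J.~Koml\'os and M.~Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In \emph{Combinatorics, Paul Erd\H os is Eighty, Vol.~2}, pages 295--352. J\'anos Bolyai Math. Soc., 1996.

\bibitem{Let} S.~Letzter. An improvement on \L uczak's connected matchings method. arXiv:2009.03119, 2020.

\bibitem{Lucz} T.~\L uczak. $R(C_n,C_n,C_n)\le(4+o(1))n$. \emph{J. Combin. Theory Ser. B}, 75:174--187, 1999.

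\bibitem{LSS} T.~\L uczak, M.~Simonovits and J.~Skokan. On the multi-colored Ramsey numbers of cycles. \emph{J. Graph Theory}, 69:169--175, 2012.

\bibitem{Sar} G.~N. S\'ark\"ozy. On the multi-colored Ramsey numbers of paths and even cycles. \emph{Electron. J. Combin.}, 23(3):P3.53, 2016.

\bibitem{SYXL} Y.~Sun, Y.~Yang, F.~Xu and B.~Li. New lower bounds on the multicolor Ramsey numbers $R_r(C_{2m})$. \emph{Graphs Combin.}, 22:283--288, 2006.

\end{thebibliography}

\end{document}
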